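\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\HH}{HH}

\title[Hochschild cochains of Frobenius algebras]{Hochschild cochains of
Frobenius algebras\\ and the square of the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

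\begin{abstract}
Let $A$ be a Frobenius algebra over an arbitrary field $k$, with Nakayama
automorphism $\rho$. The bar construction of the Hochschild cochain complex
$C^*(A)$ is a dg Hopf algebra. We prove that, in the homotopy category of
$B_\infty$-algebras, $\rho$ acts on $C^*(A)$ as the square of the antipode of
this Hopf algebra. The same holds for the Serre bimodule of any dg algebra whose
cohomology is finite dimensional in each degree. It follows that the action of
$\rho$ on the dg Lie algebra $C^{*+1}(A)$ is always homotopically trivial. Its
action on the dg algebra $C^*(A)$ is homotopically trivial for all $A$ in which
$\rho$ has order $m$ if and only if $m\ne0$ in $k$. The same condition is
necessary and sufficient for $\HH^*(A)$ to be a Batalin--Vilkovisky algebra for
all such $A$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and let $A$ be a Frobenius $k$-algebra. Thus $A$ is finite
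dimensional and carries a linear form $\varphi$ for which the pairing
$(x,y)\mapsto\varphi(xy)$ is nondegenerate. The Nakayama automorphism $\rho$ is
determined by $\varphi(yx)=\varphi(\rho(x)y)$. In the bimodule
$DA=\Hom_k(A,k)$ this reads $x\varphi=\varphi\rho(x)$. On the Hochschild
complex $C^*(A)=\Hom_k(A^{\ot *},A)$ we have the automorphism
\[
\rho^\sharp(f)=\rho^{-1}\circ f\circ\rho^{\ot n}\qquad(f\in C^n(A)).
\]
J.~A.~Guccione and J.~J.~Guccione \cite[Theorem~A]{GG} proved that the
subcomplex $C^*(A)^\rho$ of invariant cochains computes $\HH^*(A)$, provided
that $\rho$ has finite order $m$ and $k$ contains a primitive $m$-th root of
unity. Su\'arez-\'Alvarez \cite{SA} showed that $\rho^\sharp$ induces the
identity of $\HH^*(A)$ for every Frobenius algebra. Armenta
\cite[Theorem~C]{Ar} extended this to all finite dimensional algebras, by
showing that the left and right actions of $\HH^*(A)$ on $DA$ coincide.

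These extensions concern the cohomology. The theorem of \cite{GG} says more
when it applies: since $C^*(A)^\rho$ is closed under the cup product and the
brace operations, it trivializes $\rho^\sharp$ compatibly with the whole
structure of the complex. To say what happens in general we need the following
terminology.

\begin{defn}
A \emph{$B_\infty$-algebra} is a dg bialgebra whose underlying coalgebra is the
tensor coalgebra $T(L)$ of a graded vector space $L$, and whose unit is the
empty word. A \emph{$B_\infty$-morphism} is a morphism of dg bialgebras
$T(L)\to T(L')$. It is a \emph{quasi-isomorphism} if its restriction $L\to L'$
is one. For two $B_\infty$-morphisms we write $F\simeq G$ if they are equal in
the homotopy category, that is, after the quasi-isomorphisms are inverted. We
use the same notation for morphisms of dg algebras and of dg Lie algebras.
\end{defn}

By \cite{GJ,GV}, the bar construction $\cB(A)=T(C^{*+1}(A))$ of the dg algebra
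$C^*(A)$ is a $B_\infty$-algebra. Being connected, it has an antipode $S$. Both
$S^2$ and $\rho^\sharp$ are $B_\infty$-automorphisms of $\cB(A)$. Our main
result identifies them, with no hypothesis on $\rho$ or on $k$.

\begin{thmA}
For every Frobenius $k$-algebra $A$ we have $\rho^\sharp\simeq S^2$ as
$B_\infty$-morphisms.
\end{thmA}

This comes from a statement about arbitrary dg algebras. For a dg $A$-bimodule
$M$, let $\cB(A,M)$ be the $B_\infty$-algebra of Hochschild cochains of the
triangular algebra
$\left(\begin{smallmatrix}A&M\\0&A\end{smallmatrix}\right)$, relative to its two
diagonal idempotents. Let $p_1,p_2\colon\cB(A,M)\to\cB(A)$ be the restrictions
to the two corners. Following Keller \cite{K2}, when these are
quasi-isomorphisms we call $p_1p_2^{-1}$ the automorphism of $\cB(A)$ induced by
$M$ in the homotopy category.

\begin{thmB}
For every dg $k$-algebra $A$ there is an explicit $B_\infty$-morphism
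$\Phi\colon\cB(A)\to\cB(A,DA)$ such that
\[
p_1\Phi=S^2\qquad\text{and}\qquad p_2\Phi=\id.
\]
If each $H^n(A)$ is finite dimensional, then $p_1$ and $p_2$ are
quasi-isomorphisms, and the automorphism induced by the Serre bimodule $DA$ is
$S^2$.
\end{thmB}

The linear part of $S^2$ is the identity, and its quadratic part is, up to
sign, the Gerstenhaber bracket. A linear map
$\Delta\colon\HH^*(A)\to\HH^{*-1}(A)$ is called a \emph{generator} of this
bracket if
\begin{equation}\tag{$*$}\label{gen}
[x,y]=-(-1)^{(p-1)q}\bigl(\Delta(xy)-\Delta(x)y-(-1)^px\Delta(y)\bigr)
\end{equation}
for all $x\in\HH^p(A)$ and $y\in\HH^q(A)$, where the cup product is taken
without signs. One says that $\HH^*(A)$ is a \emph{Batalin--Vilkovisky algebra}
if there is a generator with $\Delta^2=0$.

\begin{cor}
Let $A$ be a Frobenius $k$-algebra.
\begin{enumerate}
\item[1)] $\rho^\sharp\simeq\id$ as automorphisms of the dg Lie algebra
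$C^{*+1}(A)$.
\item[2)] Let $j\ge1$ be nonzero in $k$. If $(\rho^\sharp)^j\simeq\id$, either
as $B_\infty$-morphisms or as morphisms of dg algebras, then the bracket of
$\HH^*(A)$ has a generator.
\end{enumerate}
\end{cor}

Taking cohomology in item~1) gives the theorem of \cite{SA}, and hence
\cite[Theorem~A]{GG}. Item~2) lets us show that $S^2$ cannot be replaced by the
identity in Theorem~A, and determine the orders of $\rho$ for which it always
can.

\begin{thmC}
Consider the following properties of a Frobenius $k$-algebra $(A,\varphi)$:
\begin{enumerate}
\item[a)] the inclusion $C^*(A)^\rho\subseteq C^*(A)$ is a quasi-isomorphism;
\item[b)] $\rho^\sharp\simeq\id$ as $B_\infty$-morphisms;
\item[c)] $\rho^\sharp\simeq\id$ as morphisms of dg algebras;
\item[d)] the bracket of $\HH^*(A)$ has a generator;
\item[e)] $\HH^*(A)$ is a Batalin--Vilkovisky algebra.
\end{enumerate}
Let $m\ge1$. If $m\ne0$ in $k$, all of them hold whenever $\rho$ has order $m$.
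If $m=0$ in $k$, all of them fail for some algebra of dimension $2m+2$ in which
$\rho$ has order $m$. Moreover, over every field, all of them fail for some
algebra of dimension $5$.
\end{thmC}

The new part of Theorem~C is the negative one. Property e) was proved for
semisimple $\rho$ by Lambre, Zhou and Zimmermann \cite{LZZ} and by Volkov
\cite{V}, and we quote it from there. We do not classify the individual
algebras that have these properties. For instance, e) holds for the truncated
cycle algebras even when $\rho$ is not semisimple \cite{BIKLZ}.

\begin{rem}
Lambre, Zhou and Zimmermann asked whether e) holds for all Frobenius algebras.
In \cite{BIKLZ} a negative answer is inferred from the assertion in \cite{HL}
that d) fails for the Fomin--Kirillov algebra on three generators, in
characteristic different from $2$ and $3$. We have not been able to reconcile
that assertion with \cite{LZZ,V}. Indeed, the defining relations
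$a^2=b^2=c^2=ab+bc+ca=ba+ac+cb=0$ give $aba=bab$ and $c(aba)=-(aba)c$. Permuting
the generators, one finds that elements of degree $1$ anticommute with those of
degree $3$. As the socle has degree $4$, the graded Nakayama automorphism is
$-\id$ on the generators, and so it is semisimple. Our counterexamples do not
depend on \cite{HL}, and can be checked by hand.
\end{rem}

\begin{rem}
The linear part of $\Phi$ is given, up to signs, by the homotopy $\sigma_*$ of
\cite[Proposition~1.1]{GG}. Our contribution is to extend it to a morphism of
bialgebras. The use of triangular algebras, including
Proposition~\ref{keller} below, is due to Keller \cite{K2}. The antipode of a
$B_\infty$-algebra was used by Chen, Li and Wang \cite[Theorem~5.10]{CLW} to
compare its opposite with its transpose. Theorem~B agrees with the principle,
coming from topological field theory \cite{Lu}, that a Serre functor is a full
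rotation of the plane; see \cite{BR} for the Calabi--Yau case. We make no use of
that principle in the proofs.
\end{rem}

The theorem of \cite{GG} was applied there to finite dimensional Hopf algebras.
In every positive characteristic, properties a)--e) can fail even for
cocommutative ones. Each of the five properties implies d) (see Section~2), so
it is enough to rule out a generator.

\begin{ex}
Let $k$ have characteristic $p>0$. Put $n=2$ if $p$ is odd and $n=3$ if $p=2$.
Let $A$ be generated by $t,x_1,\dots,x_n$, with relations
\[
tx_a-x_at=x_a,\qquad x_ax_b=x_bx_a,\qquad x_a^p=0,\qquad t^p=t.
\]
This is a restricted enveloping algebra, with basis the $p^{n+1}$ monomials
$x_1^{i_1}\cdots x_n^{i_n}t^i$ whose exponents are less than $p$. Let $e_{ab}$
be the derivation with $e_{ab}(t)=0$ and $e_{ab}(x_c)=\delta_{bc}x_a$. The
derivation $E=\sum_ce_{cc}=[t,-]$ is inner. If $F$ and $G$ are monomials in the
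$x_c$, then
\[
(e_{ab}\smile e_{cd})(Ft^i\ot Gt^j)
=x_ax_c\,\frac{\partial F}{\partial x_b}\,\frac{\partial G}{\partial x_d}\,
(t+\deg G)^it^j.
\]
Hence $\sum_ce_{ac}\smile e_{cb}=E\smile e_{ab}$, which is zero in $\HH^2(A)$.
On the other hand, $\sum_c[e_{ac},e_{cb}]=ne_{ab}$ for $a\ne b$. Suppose that
$\Delta$ is a generator, and consider the central elements
$z_{ab}=\Delta(e_{ab})$. By \eqref{gen},
\[
ne_{ab}\equiv\sum_c(z_{ac}e_{cb}-z_{cb}e_{ac})\qquad(a\ne b)
\]
modulo inner derivations. Evaluate at $x_b$ and take the coefficient of the
basis element $x_a$. Inner derivations do not contribute, because $Ax_b=x_bA$.
We get $n=\zeta_a-\zeta_b$ for all $a\ne b$, where $\zeta_a$ is the constant
term of $z_{aa}$. For $n=2$, adding the equations for $(1,2)$ and $(2,1)$ gives
$4=0$. For $n=3$, adding those for $(1,2)$, $(2,3)$ and $(3,1)$ gives $9=0$.
Both are impossible, so there is no generator.
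\end{ex}

\section{Proof of Theorems A and B}

We work with the following conventions.

\begin{enumerate}
\item[1)] Gradings are cohomological, $\Hom$ denotes the graded space of
$k$-linear maps, and the suspension $s$ lowers degrees by one.

\item[2)] The tensor coalgebra $T(V)=\bigoplus_{n\ge0}V^{\ot n}$ has the
deconcatenation coproduct $t\mapsto t_{(1)}\ot t_{(2)}$, the counit $\ep$ and
the projection $\pi\colon T(V)\to V$. The empty word is $1$. The space of
primitive elements is $V$.

\item[3)] If $K$ is a tensor product of tensor coalgebras, then $F\mapsto\pi F$
is a bijection from the coalgebra maps $K\to T(V)$ that preserve $1$ to the
linear maps $K\to V$ of degree $0$ that vanish on $1$. We refer to this as
\emph{cofreeness}.

\item[4)] A formula in Sweedler notation stands for an equality between
composites of linear maps and symmetries of graded vector spaces. So each term
carries the Koszul sign of the permutation of its symbols, which we do not
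write. All other signs are written.

\item[5)] For a dg algebra $A$, the dg bimodule $DA=\Hom(A,k)$ is given by
\[
(dx)(b)=-(-1)^{|x|}x(db),\quad (xa)(b)=x(ab),\quad
(ax)(b)=(-1)^{|a|(|x|+|b|)}x(ba).
\]
The last sign equals $(-1)^{|a|}$ whenever $x(ba)\ne0$.
\end{enumerate}

\subsection*{The Hopf algebra $\cB(A)$}
We recall the construction of \cite{GJ,GV} in the form that we need. Let $V$ be
a graded vector space, and put $T=T(V)$, $L=\Hom(T,V)$ and $\cB=T(L)$. Words of
$T$ are written by juxtaposition, and words of $\cB$ as $f_1|\cdots|f_r$. By
cofreeness there are coalgebra maps $\cB\ot T\to T$, $h\ot t\mapsto h\cdot t$,
and $\cB\ot\cB\to\cB$, $h\ot g\mapsto hg$, determined by
\begin{align}
\pi(h\cdot t)&=\pi(h)(t)+\ep(h)\pi(t),\label{act}\\
\pi(hg)(t)&=\pi(h)(g\cdot t)+\ep(h)\pi(g)(t).\label{prod}
\end{align}
Explicitly,
\begin{equation}\label{expl}
(f_1|\cdots|f_r)\cdot t
=t_{(1)}f_1(t_{(2)})t_{(3)}\cdots f_r(t_{(2r)})t_{(2r+1)},
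\end{equation}
so that \eqref{prod} encodes the brace operations. By \eqref{act} and
\eqref{prod}, the coalgebra maps $(hg)\cdot t$ and $h\cdot(g\cdot t)$ have the
same projection to $V$, and so they are equal. The same argument then shows
that the product is associative, with unit $1$. Thus $\cB$ is a graded
bialgebra and $T$ is a $\cB$-module coalgebra. For $f,f'\in L$ we have
\[
ff'=f|f'+(-1)^{|f||f'|}f'|f+f\circ f',
\qquad\text{where }(f\circ f')(t)=f(f'\cdot t).
\]
So the graded commutator of $\cB$ restricts to the Gerstenhaber bracket on $L$.

Now let $A$ be a dg algebra and $V=sA$, so that $L=C^{*+1}(A)$. Define
$\mu\in L$, of degree $1$, by
\[
\mu(sa)=-s(da),\qquad\mu(sa\,sb)=(-1)^{|a|}s(ab),
\]
and by $\mu=0$ on words of other lengths. The axioms of a dg algebra give
$\mu\mu=\mu\circ\mu=0$. Since $\mu$ is primitive, $d=[\mu,-]$ makes $\cB$ a dg
bialgebra. This is $\cB(A)$.

By \eqref{prod}, $\pi d$ vanishes on words of length greater than $2$. If $A$
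is concentrated in degree $0$, we identify $f\in C^p(A)$ with the map
$sa_1\cdots sa_p\mapsto sf(a_1\ot\cdots\ot a_p)$. Then $df$ is $(-1)^{p-1}$
times the Hochschild coboundary of $f$, and
\begin{equation}\label{cup}
\pi d(f|f')=(-1)^{p(q-1)}f\smile f'\qquad(f\in C^p(A),\ f'\in C^q(A)).
\end{equation}
Hence, after rescaling $C^p(A)$ by $(-1)^{p(p-1)/2}$, the dg coalgebra $\cB(A)$
is the bar construction of the usual dg algebra $C^*(A)$.

\begin{prop}\label{square}
The map $S^2$ is a $B_\infty$-automorphism of $\cB(A)$. For $f,f'\in L$,
\[
S^2(f)=f\qquad\text{and}\qquad S^2(f|f')=f|f'-[f,f'].
\]
\end{prop}

\begin{proof}
The antipode reverses both the product and the coproduct, so $S^2$ is a
morphism of graded bialgebras. We have $S(f)=-f$, since $f$ is primitive. Thus
$S^2$ is the identity on $L$. In particular it is bijective, and it commutes
with $d$ because it fixes $\mu$. The antipode axiom gives
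$S(f|f')-ff'+f|f'=0$, that is,
\[
S(f|f')=(-1)^{|f||f'|}f'|f+f\circ f'.
\]
Applying $S$ again, we get
$S^2(f|f')=f|f'+(-1)^{|f||f'|}f'\circ f-f\circ f'$.
\end{proof}

\subsection*{The Hopf algebra $\cB(A,M)$}
Let $M$ be a dg $A$-bimodule and $W=sM$. The suspension of the dg algebra
$R=\left(\begin{smallmatrix}A&M\\0&A\end{smallmatrix}\right)$ is
$V_1\oplus W\oplus V_2$, where $V_1$ and $V_2$ are copies of $V$. Extending maps
by zero on all other words, we regard
\[
L_M=\Hom(T(V_1),V_1)\oplus\Hom(T(V_1)\ot W\ot T(V_2),W)\oplus\Hom(T(V_2),V_2)
\]
as a subspace of $C^{*+1}(R)$. Substituting maps of these three kinds into the
arguments of one of them gives a map of the same kind as the latter. So
$\cB(A,M):=T(L_M)$ is a subbialgebra of $\cB(R)$. It is stable under the
differential, because it contains the element $\mu_M=(\mu,e_M,\mu)$ that defines
the structure of $R$. Here the nonzero components of $e_M$ are
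\[
e_M(sx)=-s(dx),\quad e_M(sx\,sa)=(-1)^{|x|}s(xa),\quad
e_M(sa\,sx)=(-1)^{|a|}s(ax),
\]
for $a\in A$ and $x\in M$. Only maps of the first kind can be substituted into
a map of the first kind with a nonzero result, and likewise for the third kind.
Hence the projections of $L_M$ onto its first and third summands induce
$B_\infty$-morphisms $p_1,p_2\colon\cB(A,M)\to\cB(A)$.

\begin{prop}[Keller]\label{keller}
The morphism $p_2$ is a quasi-isomorphism if $M=A$. It is also one if $M=DA$
and each $H^n(A)$ is finite dimensional.
\end{prop}

\begin{proof}
As a graded space, the kernel of $p_2\colon L_M\to L$ is
\[
\prod_{i\ge0}\Hom(V^{\ot i},K),\qquad\text{where }K=V\oplus\Hom(W\ot T,W).
\]
The differential does not decrease $i$. We obtain a complete decreasing
filtration whose successive quotients are the complexes $\Hom(V^{\ot i},K)$.
Here $\Hom(W\ot T,W)$ is the complex that computes $\RHom_A(M,M)$ from the bar
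resolution of the right module $M$, and $K$ is the cone of the map
$A\to\RHom_A(M,M)$ given by the left action. If this map is a
quasi-isomorphism, then all the quotients are acyclic, and by completeness so
is the kernel.

For $M=A$ the condition is clear. For $M=DA$, the adjunction
$\Hom_A(-,DA)\cong\Hom(-,k)$ identifies the map with the canonical one
$A\to DDA$. This is a quasi-isomorphism when each $H^n(A)$ is finite
dimensional.
\end{proof}

We next give a way of constructing morphisms into $\cB(A,M)$. Let $\alpha$ and
$\beta$ be endomorphisms of the graded bialgebra $\cB$. An
\emph{$(\alpha,\beta)$-action} on $W$ is a linear map
$\la\colon\cB\ot T\ot W\ot T\to W$ of degree $0$ such that
$\la(1;t,w,u)=\ep(t)\ep(u)w$ and
\begin{equation}\label{cocycle}
\la(hg;t,w,u)=\la\bigl(h;\ \alpha(g_{(1)})\cdot t_{(1)},\
\la(g_{(2)};t_{(2)},w,u_{(1)}),\ \beta(g_{(3)})\cdot u_{(2)}\bigr).
\end{equation}

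\begin{prop}\label{lift}
Let $\la$ be an $(\alpha,\beta)$-action on $W$, and let
$\Phi_\la\colon\cB(A)\to\cB(A,M)$ be the coalgebra map defined by
$\Phi_\la(1)=1$ and
\[
\pi\Phi_\la(h)=\bigl(\pi\alpha(h),\ \la(h;-,-,-),\ \pi\beta(h)\bigr)
\qquad\text{for }h\in\ker\ep.
\]
Then $\Phi_\la$ is a morphism of graded bialgebras, $p_1\Phi_\la=\alpha$ and
$p_2\Phi_\la=\beta$. If moreover $\alpha(\mu)=\beta(\mu)=\mu$ and
$\la(\mu;-,-,-)=e_M$, then $\Phi_\la$ is a $B_\infty$-morphism.
\end{prop}

\begin{proof}
The equalities $p_1\Phi_\la=\alpha$ and $p_2\Phi_\la=\beta$ hold by cofreeness.
For the same reason, $\Phi_\la$ is multiplicative as soon as
\[
\pi\Phi_\la(hg)=\pi\bigl(\Phi_\la(h)\Phi_\la(g)\bigr).
\]
This is clear for $h=1$, so let $\ep(h)=0$. The first and third components of
the two sides agree, since $p_1$, $p_2$, $\alpha$ and $\beta$ are
multiplicative. By \eqref{prod}, the middle component of the right side sends a
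word $twu\in T(V_1)\ot W\ot T(V_2)$ to $\la(h;Z)$, where $Z$ is the component of
$\Phi_\la(g)\cdot(twu)$ in $T(V_1)\ot W\ot T(V_2)$.

To find $Z$, apply the coproduct twice to $\Phi_\la(g)\cdot(twu)$, and project
the three factors to $T(V_1)$, $W$ and $T(V_2)$. Since $\Phi_\la$ and the action
are coalgebra maps, this amounts to cutting $twu$ into three pieces and letting
$\Phi_\la(g_{(1)})$, $\Phi_\la(g_{(2)})$ and $\Phi_\la(g_{(3)})$ act on them.
The second factor has zero projection to $W$ unless $w$ lies in the second
piece. In that case the projection is $\la(g_{(2)};t_{(2)},w,u_{(1)})$, by
\eqref{act}. This includes the terms with $g_{(2)}=1$, by the normalization of
$\la$. Therefore
\[
Z=\alpha(g_{(1)})\cdot t_{(1)}\ot\la(g_{(2)};t_{(2)},w,u_{(1)})\ot
\beta(g_{(3)})\cdot u_{(2)},
\]
and the equality of the middle components is exactly \eqref{cocycle}.

Under the last hypothesis $\Phi_\la(\mu)=\mu_M$. The two differentials are the
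commutators with $\mu$ and $\mu_M$, so $\Phi_\la$ commutes with them.
\end{proof}

\subsection*{The regular action and its dual}
From here on $\la$ denotes the map
\[
\la\colon\cB\ot T\ot V\ot T\to V,\qquad
\la(h;t,v,u)=\pi\bigl(h\cdot(tvu)\bigr).
\]

\begin{prop}\label{regular}
The map $\la$ is an $(\id,\id)$-action on $V$, and the morphisms
$p_1,p_2\colon\cB(A,A)\to\cB(A)$ satisfy $p_1\simeq p_2$.
\end{prop}

\begin{proof}
By \eqref{act}, $\la(h;t,v,u)$ is $\ep(t)\ep(u)v$ if $h=1$, is $h(tvu)$ if
$h\in L$, and is zero if $h$ is a longer word. Let $g=f_1|\cdots|f_r$. In each
term of the expansion \eqref{expl} of $g\cdot(tvu)$, the letter $v$ is either
left untouched or is an argument of exactly one $f_i$. Sorting the terms
accordingly, we obtain
\[
g\cdot(tvu)=(g_{(1)}\cdot t_{(1)})\ \la(g_{(2)};t_{(2)},v,u_{(1)})\
(g_{(3)}\cdot u_{(2)}).
\]
Acting by $h$ and applying $\pi$ gives \eqref{cocycle}. Clearly
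$\la(\mu;-,-,-)=e_A$. So $\Phi_\la$ is a $B_\infty$-morphism with
$p_1\Phi_\la=p_2\Phi_\la=\id$. It is a quasi-isomorphism by
Proposition~\ref{keller}, and hence $p_1\simeq p_2$.
\end{proof}

Now take $W=sDA$, and pair $W$ with $V$ by
\[
\lan sx,sb\ran=(-1)^{|b|}x(b).
\]
This pairing has even degree, so it causes no Koszul signs. It identifies $W$
with the graded dual of $V$, up to an even shift. We can therefore define a map
$\la^\vee\colon\cB\ot T\ot W\ot T\to W$ of degree $0$ by
\begin{equation}\label{dual}
\bigl\lan\la^\vee(h;t,w,u),v\bigr\ran
=\bigl\lan w,\ \la\bigl(S(h_{(2)});\ h_{(3)}\cdot u,\ v,\
S^2(h_{(1)})\cdot t\bigr)\bigr\ran.
\end{equation}

\begin{prop}\label{dualprop}
The map $\la^\vee$ is an $(S^2,\id)$-action on $W$, and
$\la^\vee(\mu;-,-,-)=e_{DA}$.
\end{prop}

\begin{proof}
It is clear that $\la^\vee(1;t,w,u)=\ep(t)\ep(u)w$. By \eqref{dual}, we have
$\lan\la^\vee(hg;t,w,u),v\ran=\lan w,X\ran$, where
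\[
X=\la\bigl(S(g_{(2)})S(h_{(2)});\ h_{(3)}g_{(3)}\cdot u,\ v,\
S^2(h_{(1)}g_{(1)})\cdot t\bigr).
\]
We expand $X$ by the identity \eqref{cocycle} for $\la$. Since $S$ reverses the
coproduct, $S^2$ preserves it, and $T$ is a module coalgebra, we get
\begin{align*}
X=\la\Bigl(S(g_{(3)});\ &S(h_{(5)})h_{(6)}g_{(4)}\cdot u_{(1)},\\
&\la\bigl(S(h_{(4)});\ h_{(7)}g_{(5)}\cdot u_{(2)},\ v,\
S^2(h_{(1)}g_{(1)})\cdot t_{(1)}\bigr),\\
&S(h_{(3)})S^2(h_{(2)})S^2(g_{(2)})\cdot t_{(2)}\Bigr).
\end{align*}
The factors $S(h_{(5)})h_{(6)}$ and
$S(h_{(3)})S^2(h_{(2)})=S\bigl(S(h_{(2)})h_{(3)}\bigr)$ cancel by the antipode
axiom. This leaves
\begin{align*}
X=\la\Bigl(S(g_{(3)});\ &g_{(4)}\cdot u_{(1)},\\
&\la\bigl(S(h_{(2)});\ h_{(3)}g_{(5)}\cdot u_{(2)},\ v,\
S^2(h_{(1)}g_{(1)})\cdot t_{(1)}\bigr),\
S^2(g_{(2)})\cdot t_{(2)}\Bigr).
\end{align*}
Using \eqref{dual}, first for the outer $\la$ and then for the inner one, we
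find
\begin{align*}
\lan w,X\ran
&=\Bigl\lan\la^\vee(g_{(2)};t_{(2)},w,u_{(1)}),\
\la\bigl(S(h_{(2)});\,h_{(3)}g_{(3)}\cdot u_{(2)},\,v,\,
S^2(h_{(1)}g_{(1)})\cdot t_{(1)}\bigr)\Bigr\ran\\
&=\Bigl\lan\la^\vee\bigl(h;\ S^2(g_{(1)})\cdot t_{(1)},\
\la^\vee(g_{(2)};t_{(2)},w,u_{(1)}),\ g_{(3)}\cdot u_{(2)}\bigr),\
v\Bigr\ran.
\end{align*}
This is \eqref{cocycle} for $\la^\vee$, with $\alpha=S^2$ and $\beta=\id$.

Next put $h=\mu$ in \eqref{dual}. The two terms with $h_{(2)}=1$ vanish,
because $\ep(\mu\cdot t)=\ep(\mu\cdot u)=0$. Thus
$\lan\la^\vee(\mu;t,w,u),v\ran$ is $-\lan w,\mu(uvt)\ran$ multiplied by the
Koszul sign of the permutation $(\mu,t,w,u,v)\mapsto(w,\mu,u,v,t)$. It is zero
unless the lengths of $t$ and $u$ add up to at most $1$. Let $w=sx$ and $v=sb$.
If $t=1$, the Koszul sign is $(-1)^{|x|-1}$. If $t=sa$ and $u=1$, its exponent
is $(|x|-1)|a|+(|a|-1)(|b|-1)$. We may assume that $|x|+|a|+|b|=0$, and then
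this exponent is also congruent to $|x|-1$ modulo $2$. Consequently,
\begin{alignat*}{2}
\lan\la^\vee(\mu;1,sx,1),sb\ran&=(-1)^{|x|+|b|}x(db)
&&=\lan-s(dx),sb\ran,\\
\lan\la^\vee(\mu;1,sx,sa),sb\ran&=(-1)^{|x|+|b|}x(ab)
&&=\lan(-1)^{|x|}s(xa),sb\ran,\\
\lan\la^\vee(\mu;sa,sx,1),sb\ran&=(-1)^{|b|}x(ba)
&&=\lan(-1)^{|a|}s(ax),sb\ran.
\end{alignat*}
These are the three components of $e_{DA}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
Put $\Phi=\Phi_{\la^\vee}$. By Propositions~\ref{square}, \ref{lift}
and~\ref{dualprop}, this is a $B_\infty$-morphism with $p_1\Phi=S^2$ and
$p_2\Phi=\id$. If each $H^n(A)$ is finite dimensional, then $p_2$ is a
quasi-isomorphism by Proposition~\ref{keller}. Hence so is $\Phi$, and
therefore so is $p_1$. In the homotopy category $\Phi=p_2^{-1}$, which gives
$p_1p_2^{-1}=S^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
Since $a(\varphi x)b=\varphi\rho(a)xb$, the formula
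\[
\begin{pmatrix}a&\varphi x\\0&b\end{pmatrix}\longmapsto
\begin{pmatrix}\rho(a)&x\\0&b\end{pmatrix}
\]
defines an isomorphism from the triangular algebra of $DA$ to that of $A$.
Transporting cochains along it, we get a $B_\infty$-isomorphism
$J\colon\cB(A,DA)\to\cB(A,A)$ with $\rho^\sharp p_1J=p_1$ and $p_2J=p_2$. By
Theorem~B and Proposition~\ref{regular},
\[
S^2=p_1\Phi=\rho^\sharp p_1J\Phi\simeq\rho^\sharp p_2J\Phi
=\rho^\sharp p_2\Phi=\rho^\sharp.\qedhere
\]
\end{proof}

\section{Proof of the Corollary and of Theorem C}

We use one result on $A_\infty$-algebras. Regard these as reduced tensor
coalgebras $\bigoplus_{n\ge1}L^{\ot n}$ with a codifferential, and their
morphisms as maps of dg coalgebras. Write $\delta$ for the reduced coproduct.
Two morphisms $F$ and $G$ are \emph{$A_\infty$-homotopic} if there is a linear
map $\eta$ of degree $-1$ such that
\[
F-G=d\eta+\eta d\qquad\text{and}\qquad
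\delta\eta=(F\ot\eta+\eta\ot G)\delta.
\]
Over a field this is an equivalence relation, compatible with composition, and
every quasi-isomorphism becomes invertible in the quotient category
(\cite[Corollaire~1.3.1.3]{LH}; see also \cite[\S3.7]{K1}). It follows that if
$F\simeq G$, as $B_\infty$-morphisms or as morphisms of dg algebras, then the
underlying $A_\infty$-morphisms are $A_\infty$-homotopic.

\begin{proof}[\textbf{Proof of the Corollary}]
1) Taking primitive elements is a functor from $B_\infty$-algebras to dg Lie
algebras that preserves quasi-isomorphisms. It sends $\cB(A)$ to $C^{*+1}(A)$
and, by Proposition~\ref{square}, it sends $S^2$ to the identity. Now apply
Theorem~A.

2) By Theorem~A and the result just quoted, there is an $A_\infty$-homotopy
$\eta$ with $S^{2j}-\id=d\eta+\eta d$. Its compatibility with the coproduct
gives $\eta(L)\subseteq L$ and
\[
\eta(f|f')\equiv\eta(f)|f'+(-1)^{|f|}f|\eta(f')\pmod L.
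\]
On $L$ we have $d\eta+\eta d=0$, so $\eta$ induces a map
$\HH^*(A)\to\HH^{*-1}(A)$. Let $f\in C^p(A)$ and $f'\in C^q(A)$ be cocycles,
with classes $x$ and $y$. By Proposition~\ref{square},
$(S^{2j}-\id)(f|f')=-j[f,f']$. Evaluating $d\eta+\eta d$ at $f|f'$ by means of
\eqref{cup}, and passing to cohomology, we obtain
\[
-j[x,y]=(-1)^{p(q-1)}\eta(xy)+(-1)^{(p-1)(q-1)}\eta(x)y
+(-1)^{pq+p-1}x\eta(y).
\]
Define $\Delta$ on $\HH^n(A)$ as $(-1)^nj^{-1}\eta$. The last equality then
becomes \eqref{gen}.
\end{proof}

\subsection*{The algebras $A(U)$}
Let $U$ be a finite dimensional vector space with a nondegenerate bilinear form
$\gamma$. Let $A(U)=k1\oplus U\oplus k\omega$ be the algebra with unit $1$ in
which
\[
uv=\gamma(u,v)\omega\qquad\text{and}\qquad u\omega=\omega u=\omega^2=0
\qquad(u,v\in U).
\]
It is a Frobenius algebra, with $\varphi$ the coefficient of $\omega$.

\begin{prop}\label{obstruction}
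Suppose that $z\in U$ is nonzero and central in $A(U)$, and that there is
$a\in U$ with $zv=va-av$ for all $v\in U$. Then the bracket of $\HH^*(A(U))$
has no generator.
\end{prop}

\begin{proof}
Let $E$ be the derivation with $E(v)=v$ for $v\in U$ and $E(\omega)=2\omega$.
Then $\omega E=0$, and $zE$ is the inner derivation $b\mapsto ba-ab$. So the
class of $E$ has zero product with both $\omega$ and $z$. If $\Delta$ is a
generator, then \eqref{gen} with $p=1$ and $q=0$ gives
\[
z=[E,z]=\Delta(E)z\qquad\text{and}\qquad
2\omega=[E,\omega]=\Delta(E)\omega.
\]
The coefficient of $1$ in $\Delta(E)$ is therefore equal to both $1$ and $2$,
which is impossible in any field.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
The invariant cochains contain $\mu$ and are closed under the brace operations.
So the inclusion $i$ of $C^*(A)^\rho$ in $C^*(A)$ is a morphism of dg algebras,
and it also defines a $B_\infty$-morphism. Since $\rho^\sharp i=i$, property a)
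implies b) and c). Each of these implies d), by item~2) of the Corollary, and
e) implies d) by definition.

Assume that $\rho$ has order $m$, and that $m\ne0$ in $k$. The chain map
$\frac1m\sum_{l=0}^{m-1}(\rho^\sharp)^l$ is a projection onto $C^*(A)^\rho$. It
induces the identity of $\HH^*(A)$ by item~1) of the Corollary. This proves a),
and hence b), c) and d). Since $X^m-1$ is separable, $\rho$ is diagonalizable
over the algebraic closure of $k$. For such algebras, e) is
\cite[Theorem~0.1]{LZZ}.

For the remaining assertions it is enough to find algebras for which d) fails.
Assume that $m=0$ in $k$. Let $U$ have basis $x_l,y_l$, with
$l\in\mathbb Z/m\mathbb Z$, and let the only nonzero products of these elements
be
\[
x_ly_l=y_{l+1}x_l=\omega.
\]
The form $\gamma$ is nondegenerate, and $\rho(x_l)=x_{l+1}$ and
$\rho(y_l)=y_{l+1}$. Thus $A(U)$ has dimension $2m+2$ and $\rho$ has order $m$.
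Put
\[
z=\sum_lx_l\qquad\text{and}\qquad a=-\sum_llx_l.
\]
The second sum makes sense because $m=0$ in $k$. Both elements annihilate every
$x_l$ on either side, while
\[
zy_l=y_lz=\omega\qquad\text{and}\qquad
y_la-ay_l=-(l-1)\omega+l\omega=\omega.
\]
By Proposition~\ref{obstruction}, d) fails.

Finally, let $k$ be any field. Let $U$ have basis $x,y,z$, and let the only
nonzero products of these elements be
\[
xz=zx=xy=y^2=\omega.
\]
The matrix of $\gamma$ has determinant $-1$, so $A(U)$ is a Frobenius algebra
of dimension $5$. The element $z$ is central, and $zv=vy-yv$ for $v=x,y,z$.
Proposition~\ref{obstruction}, with $a=y$, shows that d) fails.
\end{proof}

\begin{thebibliography}{BIKLZ}

\bibitem[Ar]{Ar} M.~Armenta, \emph{The Coxeter transformation as an
automorphism of the Tamarkin--Tsygan calculus}, arXiv:2606.15595.

\bibitem[BIKLZ]{BIKLZ} X.~Bian, T.~Itagaki, W.~Kou, W.~Lyu and G.~Zhou,
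\emph{The Hochschild cohomology ring of a self-injective Nakayama algebra is a
Batalin--Vilkovisky algebra}, arXiv:2603.04834.

\bibitem[BR]{BR} C.~Brav and N.~Rozenblyum, \emph{The cyclic Deligne conjecture
and Calabi--Yau structures}, arXiv:2305.10323.

\bibitem[CLW]{CLW} X.-W.~Chen, H.~Li and Z.~Wang, \emph{Leavitt path algebras,
$B_\infty$-algebras and Keller's conjecture for singular Hochschild
cohomology}, arXiv:2007.06895.

\bibitem[GV]{GV} M.~Gerstenhaber and A.~A.~Voronov, \emph{Homotopy $G$-algebras
and moduli space operad}, Internat. Math. Res. Notices (1995), 141--153.

\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra
and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[GG]{GG} J.~A.~Guccione and J.~J.~Guccione, \emph{Hochschild cohomology
of Frobenius algebras}, arXiv:math/0209391.

\bibitem[HL]{HL} E.~Herscovich and Z.~Li, \emph{Gerstenhaber structure on
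Hochschild cohomology of the Fomin--Kirillov algebra on 3 generators},
arXiv:2204.04975.

\bibitem[K1]{K1} B.~Keller, \emph{Introduction to $A$-infinity algebras and
modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[K2]{K2} B.~Keller, \emph{Derived invariance of higher structures on
the Hochschild complex}, preprint, 2003.

\bibitem[LZZ]{LZZ} T.~Lambre, G.~Zhou and A.~Zimmermann, \emph{The Hochschild
cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism is
a Batalin--Vilkovisky algebra}, J. Algebra \textbf{446} (2016), 103--131;
arXiv:1405.5325.

\bibitem[LH]{LH} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories},
thesis, Universit\'e Paris 7, 2003; arXiv:math/0310337.

\bibitem[Lu]{Lu} J.~Lurie, \emph{On the classification of topological field
theories}, Current Developments in Mathematics 2008, International Press, 2009,
129--280.

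\bibitem[SA]{SA} M.~Su\'arez-\'Alvarez, \emph{The action of the Nakayama
automorphism of a Frobenius algebra on Hochschild cohomology},
arXiv:2502.04546.

\bibitem[V]{V} Y.~Volkov, \emph{BV-differential on Hochschild cohomology of
Frobenius algebras}, arXiv:1405.5155.

\end{thebibliography}

\end{document}
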